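\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[A short proof of the entropy dissipation estimate]{A short proof of the entropy dissipation estimate for the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chaker and Silvestre showed that the entropy dissipation of the non-cutoff Boltzmann operator controls a weighted $L^p$ norm, for hard, soft and very soft potentials. We give a short, self-contained proof of their theorem in its full range. It works directly with the nonnegative integrand of the dissipation, and needs neither the cancellation lemma nor cones of nondegeneracy.
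\end{abstract}
\maketitle

This note gives an elementary proof of the weighted Lebesgue bound for the Boltzmann entropy dissipation due to Chaker and Silvestre \cite{CS}.

The Boltzmann equation $\partial_t f+v\cdot\nabla_x f=Q(f,f)$ governs the density $f\ge0$ of a rarefied gas in dimension $d\ge2$. Its collision operator involves the velocity alone, so we regard $f$ as a Borel function $\R^d\to[0,\infty)$. The operator is
\[
Q(f,f)(v)=\int_{\R^d}\int_{\Sp^{d-1}}\big(f(v')f(v_*')-f(v)f(v_*)\big)\,B\dd\sigma\dd v_*,
\]
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\Theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}.
\]
The kernel is $B=c_\Phi|v-v_*|^\gamma\, b(\cos\Theta)$, with $c_\Phi>0$ and $b\ge0$. Of the usual two-sided non-cutoff condition on $b$, we need only the lower bound: for some $s\in(0,1)$ and $c_b>0$,
\begin{equation}\label{e:b}
(\sin\Theta)^{d-2}\,b(\cos\Theta)\ge c_b^{-1}\Theta^{-1-2s}\qquad\text{for }0<\Theta\le\pi/2 .
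\end{equation}

As usual, the entropy dissipation $D(f)=-\int Q(f,f)\log f$ is understood in its symmetrized form\footnote{In \cite{CS} the angle is measured from $v_*-v$. The two conventions differ by $\sigma\mapsto-\sigma$, which swaps $v'$ and $v_*'$ and does not change \eqref{e:D}.}
\begin{equation}\label{e:D}
D(f)=\frac14\int_{\R^d}\mathcal D(v)\dd v,\qquad
\mathcal D(v)=\int_{\R^d}\int_{\Sp^{d-1}}h\big(f(v)f(v_*),\,f(v')f(v_*')\big)\,B\dd\sigma\dd v_* .
\end{equation}
Here $h(x,y)=(x-y)\log(x/y)\ge0$, with $h(0,0)=0$ and $h=+\infty$ if exactly one argument vanishes. Thus $D(f)\in[0,\infty]$ is defined for every $f$. We impose the macroscopic bounds
\begin{equation}\label{e:hydro}
0<m_0\le\int_{\R^d}f\dd v\le M_0,\qquad \int_{\R^d}|v|^2f\dd v\le E_0,\qquad \int_{\R^d}f\log f\dd v\le H_0,
\end{equation}
and write $\jp v=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_k}=\|\jp\cdot^kf\|_{L^p(\R^d)}$.

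\begin{theorem}\label{t:main}
Let $-d<\gamma\le2$ and $s\in(0,1)$, and put $1/p=1-2s/d$ and $q=2s/d-\gamma-2s$. There is $c_0>0$, depending only on $d,\gamma,s,c_\Phi,c_b,m_0,M_0,E_0,H_0$, such that every $f\ge0$ satisfying \eqref{e:hydro} obeys
\begin{equation}\label{e:main}
D(f)+\|f\|_{L^1_\gamma}\ge c_0\|f\|_{L^p_{-q}} .
\end{equation}
Consequently, with $c=c_0\min(1,m_0)$,
\begin{equation}\label{e:CS}
D(f)\ge c\,\|f\|_{L^p_{-q}}-
\begin{cases}
M_0^2&\text{if }\gamma\le0,\\[2pt]
\big(\int_{\R^d}\jp v^\gamma f\dd v\big)^2&\text{if }\gamma>0 .
\end{cases}
\end{equation}
\end{theorem}

Inequality \eqref{e:CS} is the main theorem of \cite{CS}, with the constant in front of the error term equal to $1$. We do not assume in advance that $f\in L^p_{-q}$.

The original proof has five steps. The factor $|v-v_*|^\gamma$ is truncated near its singularity. The cancellation lemma of \cite{ADVW} then reduces $D(f)$ to a quadratic form in $\sqrt f$. The kernel of this form is bounded below by an integral over a hyperplane. That integral is shown to be large on a cone of nondegeneracy, following \cite{S}. Finally, Chebyshev's inequality is applied on a piece of the cone, with separate arguments for $q\le0$, for $q>0$, and for small values of $f$.

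Our proof replaces the first four steps by a union bound. Fix $v$, and let it collide with a random partner $v_*$, taken from a bounded set on which $f$ is bounded below, at a random angle of size $\tau$. Neither outgoing velocity can concentrate on a small set (Lemma \ref{l:out}). So if $f(v)$ is large enough, then with probability at least $1/3$ the value $f(v_*')$ is bounded and $f(v')$ is much smaller than $f(v)$. Each such collision contributes a fixed multiple of $f(v)$ to the integrand in \eqref{e:D}, and we discard all the others. Since the integrand is never split, no cancellation has to be tracked and no truncation of $B$ is needed. Since the free parameter is an angle rather than a distance, the last step has no cases depending on $q$.

Several ingredients come from earlier work. The last step, in which Chebyshev's inequality selects a scale at each point in terms of the norm being estimated, is taken from \cite{CS}. It is akin to the elementary proofs of the fractional Sobolev inequality by Savin and Valdinoci \cite{SV} and by Brezis (see \cite{P}). Lemma \ref{l:set} is essentially \cite[Lemma 4.6]{S}, and we include its standard proof. The coordinates in Lemma \ref{l:out} are those of the classical Carleman representation, and both identity \eqref{e:polar} and the bound on hyperplane sections of a ball also appear in \cite{S,GIS}. Our contribution is to use them for upper bounds on the laws of both outgoing velocities, which apply to \eqref{e:D} directly.

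Lower bounds for $D(f)$ without cutoff go back to Lions \cite{L} and Villani \cite{V99}, who obtained local regularity of $\sqrt f$ when $f$ is locally bounded below. That hypothesis was removed in \cite{ADVW}, and Gressman and Strain \cite{GS} found the sharp anisotropic form of the estimate. Golse, Imbert and Silvestre \cite{GIS} adapted the argument of \cite{CS} to the dissipation of other convex functionals, again using the cone of nondegeneracy. For the Landau--Coulomb equation, the analogous bound is due to Desvillettes \cite{D}, and the optimal weight to Ji \cite{J}. The paper \cite{CS} also contains a separate estimate of $\sqrt f$ in the seminorm of \cite{GS}, which we do not address.

\subsection*{Notation}
A constant is \emph{admissible} if it depends only on the parameters listed in Theorem \ref{t:main}. We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\le CY$ with $C$ admissible, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The ball of radius $R$ about the origin is $B_R$. Spheres carry their surface measure, which on $\Sp^0$ is counting measure.

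\subsection{Application to spatially homogeneous solutions}

Villani's H-solutions \cite{V98} of $\partial_tf=Q(f,f)$ satisfy \eqref{e:hydro} uniformly in time, and their dissipation is integrable in time. The following consequence of Theorem \ref{t:main}, also due to \cite{CS}, therefore places them in $L^1([0,T],L^p_{-q})$.

\begin{corollary}
Let $\gamma,s,p,q$ be as in Theorem \ref{t:main}. If $f(t,\cdot)\ge0$ satisfies \eqref{e:hydro} for almost every $t\in[0,T]$, then
\[
\int_0^T\|f(t,\cdot)\|_{L^p_{-q}}\dd t\lesssim T+\int_0^TD(f(t,\cdot))\dd t .
\]
\end{corollary}

\begin{proof}
Integrate \eqref{e:main} in time, and use $\|f\|_{L^1_\gamma}\le M_0+E_0$.
\end{proof}

\section{Proof of the entropy dissipation estimate}

Throughout this section $f$ satisfies \eqref{e:hydro}. We absorb the weights by setting
\[
\mathrm d\mu=\jp v^{1-d}\dd v,\qquad g(v)=\jp v^{\gamma+d-1}f(v).
\]
Since $\gamma+(d-1)(1-1/p)=\gamma+2s-2s/d=-q$, we have
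\begin{equation}\label{e:norms}
\|g\|_{L^1(\mu)}=\|f\|_{L^1_\gamma},\qquad \|g\|_{L^p(\mu)}=\|f\|_{L^p_{-q}} .
\end{equation}
The theorem will follow from a pointwise bound, which says that $v$ dissipates a lot of entropy if $g$ is rarely comparable to or larger than $g(v)$.

\begin{proposition}\label{p:point}
There are admissible constants $\eps,\eta\in(0,1]$ with the following property. If $v\in\R^d$ and $\tau>0$ satisfy
\begin{equation}\label{e:rare}
\mu\big(\{g>\eps g(v)\}\big)\le\eta\,\tau^d,
\end{equation}
then
\[
\mathcal D(v)+\jp v^\gamma f(v)\gtrsim\tau^{-2s}\jp v^\gamma f(v).
\]
\end{proposition}

We prove it after two lemmas. The first supplies the collision partners.

\begin{lemma}\label{l:set}
There are admissible constants $R,\ell,\delta>0$ such that, for every $v\in\R^d$, the set
\[
G_v=\{v_*\in B_R:\ f(v_*)\ge\ell,\ |v_*-v|\ge\delta\}
\]
has measure $|G_v|\gtrsim1$.
\end{lemma}

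\begin{proof}
At points $z$ where $f>0$, the inequality $\log x\le x$ with $x=e^{-|z|^2}/f$ gives $f\log(1/f)\le|z|^2f+e^{-|z|^2}$. Hence $\int_{\{f>1\}}f\log f\le H_1:=H_0+E_0+\pi^{d/2}$. Choose $R>0$, $\ell>0$ and $K>1$ so that each of
\[
E_0/R^2,\qquad \ell\,|B_R|,\qquad H_1/\log K
\]
is at most $m_0/4$. These numbers bound the mass of $f$ on $\R^d\setminus B_R$, on $B_R\cap\{f<\ell\}$ and on $\{f>K\}$, respectively. So $B_R\cap\{\ell\le f\le K\}$ carries mass at least $m_0/4$, and has measure at least $m_0/(4K)$. Take $\delta$ with $|B_\delta|=m_0/(8K)$.
\end{proof}

Next we parametrize collisions by the direction $\omega$ of $v'-v$. Fix $v$, and write $v_*-v=re$ with $r>0$ and $|e|=1$. For $\Theta\in(0,\pi)$ and a unit vector $n\perp e$, put
\[
\sigma=-\cos\Theta\,e+\sin\Theta\,n,\qquad \omega=\sin(\Theta/2)\,e+\cos(\Theta/2)\,n .
\]
Then $v'-v=\frac r2(e+\sigma)=r\sin(\Theta/2)\,\omega$, which is the projection of $v_*-v$ on $\omega$. Therefore
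\begin{equation}\label{e:coord}
v_*=v+\rho\omega+w,\qquad v'=v+\rho\omega,\qquad v_*'=v+w,
\end{equation}
where $w\perp\omega$, $\rho=r\sin(\Theta/2)$ and $|w|=r\cos(\Theta/2)$. For fixed $\omega$ we have $\mathrm dv_*=\mathrm d\rho\dd w$. For fixed $v_*$, spherical coordinates give $\mathrm d\sigma=(\sin\Theta)^{d-2}\dd\Theta\dd n$ and $\mathrm d\omega=\frac12\cos^{d-2}(\Theta/2)\dd\Theta\dd n$. So \eqref{e:b} implies
\begin{equation}\label{e:kernel}
B\dd\sigma\gtrsim r^\gamma\,\Theta^{-1-2s}\dd\omega\qquad\text{for }0<\Theta\le\pi/2 .
\end{equation}

Let $\tau_0=1/(2R+2)$. For $0<\tau\le\tau_0$, consider the set of collisions
\[
\Omega=\{(v_*,\omega):\ v_*\in G_v,\ \tau\le\Theta\le2\tau\}.
\]
We write $|\cdot|$ for the measure $\mathrm dv_*\dd\omega$ on $\Omega$, and $\Prob=|\cdot|/|\Omega|$ for its normalization.

\begin{lemma}\label{l:out}
For every $v\in\R^d$, every $0<\tau\le\tau_0$ and every Borel set $A\subset\R^d$:
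\begin{enumerate}
\item[(i)] $|\Omega|\gtrsim\tau$, and $r\approx\jp v\approx\jp{v'}$ on $\Omega$;
\item[(ii)] $\Prob(v'\in A)\lesssim\tau^{-d}\mu(A)$;
\item[(iii)] $\Prob(v_*'\in A)\lesssim|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Omega$ we have $\Theta/2\le\tau\le1/2$, so $\cos(\Theta/2)\ge1/2$. The formula for $\mathrm d\omega$ gives $|\Omega|\approx\tau|G_v|\gtrsim\tau$. Since $|v_*|\le R$ and $r\ge\delta$, we have $r\le(R+1)\jp v$ and $\jp v\le1+R+r\lesssim r$. Finally, $|v'-v|=\rho\le\tau r\le\jp v/2$, and $\jp\cdot$ is $1$-Lipschitz, so $\jp{v'}\approx\jp v$.

(ii) We integrate out $w$ in \eqref{e:coord}. For fixed $\omega$ and $\rho$, the condition $v_*\in B_R$ confines $w$ to a ball of radius at most $R$ in $\omega^\perp$, which has measure $\lesssim1$. By (i), $\rho\approx\tau\jp{v'}$ on $\Omega$, so that $1\lesssim\tau^{1-d}\jp{v'}^{1-d}\rho^{d-1}$ there. Polar coordinates centered at $v$ now give
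\[
|\Omega\cap\{v'\in A\}|\lesssim\tau^{1-d}\int_{\Sp^{d-1}}\int_0^\infty\one_A(v+\rho\omega)\,\jp{v+\rho\omega}^{1-d}\rho^{d-1}\dd\rho\dd\omega=\tau^{1-d}\mu(A).
\]
Divide by $|\Omega|\gtrsim\tau$.

(iii) This time we integrate out $\rho$. On $\Omega$ we have $0<\rho=|w|\tan(\Theta/2)\le2\tau|w|$. Hence
\[
|\Omega\cap\{v_*'\in A\}|\le2\tau\int_{\Sp^{d-1}}\int_{\omega^\perp}\one_A(v+w)\,|w|\dd w\dd\omega=2\tau\,|\Sp^{d-2}|\,|A|,
\]
and again we divide by $|\Omega|$. The last equality is a case of the identity
\begin{equation}\label{e:polar}
\int_{\Sp^{d-1}}\int_{\omega^\perp}F(w)\,|w|\dd w\dd\omega=|\Sp^{d-2}|\int_{\R^d}F(z)\dd z,\qquad F\ge0 .
\end{equation}
To check \eqref{e:polar}, write $w=\lambda\xi$ with $\xi\in\Sp^{d-1}\cap\omega^\perp$, so that $|w|\dd w=\lambda^{d-1}\dd\lambda\dd\xi$. The image of $\mathrm d\xi\dd\omega$ under $(\xi,\omega)\mapsto\xi$ is rotation invariant and has mass $|\Sp^{d-2}||\Sp^{d-1}|$. It is therefore $|\Sp^{d-2}|$ times the surface measure of $\Sp^{d-1}$.
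\end{proof}

\begin{proof}[Proof of Proposition \ref{p:point}]
If $\tau>\tau_0$, then $\tau^{-2s}\lesssim1$ and there is nothing to prove. Let $\tau\le\tau_0$. For any $L>0$, Lemma \ref{l:out}, the bound $|\{f>L\}|\le M_0/L$ and assumption \eqref{e:rare} yield
\[
\Prob\big(f(v_*')>L\big)\lesssim M_0/L,\qquad \Prob\big(g(v')>\eps g(v)\big)\lesssim\eta .
\]
Fix admissible $L$ and $\eta$ so that both probabilities are at most $1/3$. These choices do not depend on $\eps$. Neither event occurs on a set $\Omega'\subset\Omega$ with $|\Omega'|\ge|\Omega|/3\gtrsim\tau$.

On $\Omega'$ we have $f(v_*')\le L$. We also have $g(v')\le\eps g(v)$, and hence $f(v')\lesssim\eps f(v)$, because $\jp{v'}\approx\jp v$. Fixing $\eps$ small and admissible, we obtain
\[
f(v')f(v_*')\le\tfrac12\,\ell f(v)\le\tfrac12f(v)f(v_*)\qquad\text{on }\Omega'.
\]
Now $h(x,y)\ge\frac{\log2}2\,x$ whenever $0\le y\le x/2$, and $f(v_*)\ge\ell$ on $\Omega'$. Keeping only $\Omega'$ in \eqref{e:D} and using \eqref{e:kernel}, we find
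\[
\mathcal D(v)\gtrsim f(v)\int_{\Omega'}r^\gamma\,\Theta^{-1-2s}\dd\omega\dd v_*\approx f(v)\jp v^\gamma\tau^{-1-2s}\,|\Omega'|\gtrsim\tau^{-2s}\jp v^\gamma f(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $k>0$, let $g_k=\min(g,k)$ and $N_k=\|g_k\|_{L^p(\mu)}$. By \eqref{e:norms} and \eqref{e:hydro},
\[
0<N_k^p\le k^{p-1}\|f\|_{L^1_\gamma}<\infty .
\]
Let $v$ be a point with $g(v)>0$. Since $\eps\le1$, Chebyshev's inequality gives
\[
\mu\big(\{g>\eps g(v)\}\big)\le\mu\big(\{g_k\ge\eps g_k(v)\}\big)\le\Big(\frac{N_k}{\eps g_k(v)}\Big)^p .
\]
Define $\tau$ by setting $\eta\tau^d$ equal to the right-hand side. Then \eqref{e:rare} holds, and $\tau^{-2s}\approx(g_k(v)/N_k)^{p-1}$ because $2sp/d=p-1$. As $\jp v^\gamma f(v)\ge\jp v^{1-d}g_k(v)$, Proposition \ref{p:point} yields
\[
\mathcal D(v)+\jp v^\gamma f(v)\gtrsim N_k^{1-p}\,g_k(v)^p\,\jp v^{1-d}.
\]
This is also true where $g(v)=0$. Integrating in $v$ gives $4D(f)+\|f\|_{L^1_\gamma}\gtrsim N_k$. As $k\to\infty$, monotone convergence and \eqref{e:norms} show that $N_k\to\|f\|_{L^p_{-q}}$, whether or not this norm is finite. This proves \eqref{e:main}.

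Since $D(f)\ge0$, it follows that
\[
D(f)\ge\min(1,m_0)\,D(f)\ge c\,\|f\|_{L^p_{-q}}-m_0\|f\|_{L^1_\gamma}.
\]
If $\gamma\le0$, then $m_0\|f\|_{L^1_\gamma}\le M_0^2$. If $\gamma>0$, then $m_0\le\|f\|_{L^1_\gamma}$. In both cases we obtain \eqref{e:CS}.
\end{proof}

\end{document}
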